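\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\P{\mathbb{P}}\def\Gm{\mathbb{G}_m}
\def\CH{\mathrm{CH}}\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}
\def\Sym{\mathrm{Sym}}\def\tr{\operatorname{tr}}\def\pr{\mathrm{pr}}
\def\fS{\mathfrak{S}}\def\sK{\mathsf{K}}\def\sC{\mathsf{C}}\def\sR{\mathsf{R}}
\def\cA{\mathcal{A}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}\def\cO{\mathcal{O}}\def\cX{\mathcal{X}}
\def\RH{\mathcal{RH}}\def\wRH{\widetilde{\mathcal{RH}}}

\title{The Integral Chow Rings of the Moduli Stacks of Unordered Tuples of Divisors and of Non-Rigidified Hyperelliptic Prym Pairs}
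\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a presentation of the integral Chow ring of the stack of unordered $r$-tuples of disjoint reduced divisors of degree $d$ on a smooth rational curve, for all $r$ and $d$. The case of two divisors of even degree underlies the work of Cela and Landi on the stack $\RH_g^{(g+1)/2}$ of hyperelliptic Prym pairs. For even $d$, our presentation allows any group that permutes and rescales the $r$ equations. As an application, we compute the integral Chow ring of the non-rigidified stack $\wRH_g^{(g+1)/2}$ for every odd $g$, the one case left open in their series.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the integral intersection theory of stacks of divisors on rational curves, and of the stacks of hyperelliptic curves built from them.

Integral Chow rings of quotient stacks go back to \cite{EG,Tot}. Vistoli's computation for $\mathcal M_2$ \cite{Vis} was extended to the stack $\cH_g$ of hyperelliptic curves in \cite{EF,FV,DL}. These results concern a single divisor on $\P^1$. A level structure divides the branch divisor into parts. Edidin and Hu \cite{EH} treated marked Weierstrass points, and Cela and Landi \cite{CLI,CLII,CLIII} treated Prym pairs, where there are two parts.

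The hardest Prym component is $\RH_g^{(g+1)/2}$, for odd $g$, where the two parts have equal degree and cannot be ordered. The main theorem of \cite{CLII} gives its Chow ring by way of that of the stack of unordered pairs of divisors of the same even degree. The corresponding non-rigidified stack $\wRH_g^{(g+1)/2}$, which parametrizes \'etale double covers, is the only one whose Chow ring is left open in \cite{CLIII}.

Here we allow any number of divisors and any degree, and we settle that remaining case. The relations come from a short list of classes, by means of transfers and of the norms of Fulton and MacPherson \cite{FM}.

\subsection{Main definitions}

Fix $r,d\geq1$, and put $m=d/2$ and $S=\{1,\dots,r\}$. Let $\cD_{d,\dots,d}$ be the stack of smooth genus zero curves with $r$ disjoint \'etale divisors of degree $d$. For $K\subseteq\fS_r$ set $\cD_d^K=[\cD_{d,\dots,d}/K]$. For $rd\ge3$ this is $[\mathcal M_{0,rd}/\fS_d\wr K]$.

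Let $G_r=\Gm^r\rtimes\fS_r\subseteq\GL_r$, with standard representation $V$. Let $W$ be the space of binary forms of degree $d$, and let $\Omega\subseteq V\otimes W$ be the set of tuples $(f_s)_{s\in S}$ with square-free product. Write $W_j=H^0(\P^1,T_{\P^1}^{\otimes j})$. For even $d$ we view $W=W_m$ as a representation of $\PGL_2$, and for a homomorphism of linear algebraic groups $G\to G_r$ we set
\[
\cX_G=[\Omega/G\times\PGL_2].
\]
The group $G=\Gm^r\rtimes K$ gives $\cD_d^K$. Extensions of it give gerbes over $\cD_d^K$, such as $\RH_g^{(g+1)/2}$ \cite[Theorem 1.4]{CLII}.

A \emph{family} is a nonempty set $E$ of subsets of $S$ of the same size $\ell\geq1$. It is a \emph{star} if $\ell=2$ and its members have a common element. It is \emph{simple} if it is a star or if its members are pairwise disjoint. Let $G_E\subseteq G$ be the stabilizer of $E$. The summands $V_A\subseteq V$, for $A\in E$, define a map $[E/G_E]\to BG_\ell$. For $\rho\in\CH^*(B(G_\ell\times\PGL_2))$, we denote by
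\[
N_E(\rho)\in\CH^*(B(G_E\times\PGL_2))
\]
the norm of its pullback along the finite cover $[E/G_E]\to BG_E$. It is an equivariant version of the product $\prod_{A\in E}\rho_A$; see \S\ref{sec:norms}.

\subsection{Statements of the main results}

\subsubsection{Divisors of even degree}

With $c_i=c_i(W_1)$, one has $\CH^*(B(G\times\PGL_2))=\CH^*(BG)[c_2,c_3]/(2c_3)$.

\begin{notation}
We write $e$ for the top Chern class, and $\Pi(t)=t^3+c_2t+c_3$. On $BG_\ell$, let $\beta_i=c_i(V)$, let $\gamma$ be the class of the sign character, and let $R_\ell$ be the $(\ell-1)$-dimensional standard representation of $\fS_\ell$. For $\ell=1$ we write $x=\beta_1$ and set
\[
a_1=x^2-m(m-1)c_2,\qquad b_1=(d-1)x.
\]
For $\ell\geq2$ we set
\[
a_\ell=\sum_{j\geq0}(-m^2c_2)^j\beta_{\ell-2j},\qquad b_\ell=m\sum_{j\geq0}(-m^2c_2)^j\beta_{\ell-1-2j}.
\]
For a prime $p\mid d$, let $q$ be the largest power of $p$ dividing $d$. On $B(G_p\times\PGL_2)$ we set
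\[
\varepsilon_p=2e(R_p\otimes W_{(q-1)/2})\quad(p\text{ odd}),\qquad
\varepsilon_2=\begin{cases}(\gamma\,\Pi(\gamma))^{q/4}&\text{if }4\mid d,\\0&\text{otherwise.}\end{cases}
\]
\end{notation}

\begin{theorem}\label{thm:main}
Let $d$ be even, and let $r$ and $G\to G_r$ be arbitrary. Then
\[
\CH^*(\cX_G)\cong\frac{\CH^*(BG)[c_2,c_3]}{(2c_3)+J}.
\]
Here $J$ is spanned by the transfers $\tr_{G_E}^G(z\cdot N_E(\rho))$, where $E$ is a simple family of subsets of size $\ell$, $z\in\CH^*(BG_E)[c_2,c_3]$, and $\rho$ is one of the following classes:
\begin{itemize}
\item $2a_\ell$ and $2b_\ell$, for any $\ell$;
\item $\varphi=a_1^2+b_1^2c_2+b_1c_3$, for $\ell=1$ (if $d=2$, take $\varphi=\Pi(x)$ instead);
\item $\kappa=\beta_2-m\beta_1^2-m^2c_2$ and $\kappa'=\beta_1\beta_2+mc_3$, for $\ell=2$;
\item $\varepsilon_p$, for $\ell=p$ a prime dividing $d$.
\end{itemize}
\end{theorem}

For $G=G_r$, the groups $G_E$ are products of iterated wreath products of $\Gm$ with symmetric groups, to which Totaro's computations for wreath products apply \cite{Tot}. Chow rings of finite groups cannot be avoided in the answer:

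\begin{corollary}\label{cor:stable}
Let $d$ be even, $p\mid d$ and $K\subseteq\fS_r$. For $i<(p-1)q$, the pullback $\CH^i(BK)_{(p)}\to\CH^i(\cD_d^K)_{(p)}$ is split injective.
\end{corollary}

For $G=G_2$, the case studied in \cite{CLII}, the theorem reads as follows.

\begin{corollary}\label{cor:pairs}
For even $d$, the ring $\CH^*(\cD_d^{\fS_2})$ is the quotient of
\[
\CH^*(B(G_2\times\PGL_2))=\Z[\beta_1,\beta_2,\gamma,c_2,c_3]/(2\gamma,\ \gamma(\beta_1+\gamma),\ 2c_3)
\]
by the ideal generated by
\[
2\beta_1,\qquad\kappa,\qquad2d(d-1)c_2,\qquad(\beta_1+\gamma)\Pi(\beta_1),\qquad m\Pi(\beta_1),\qquad\varepsilon_2 .
\]
\end{corollary}

\begin{remark}
This differs in two ways from the presentation printed in \cite[Theorem 1.6]{CLII}, where $d=g+1$. Both differences can be checked directly.

First, on the automorphism group $\mu_{2d}$ of the pair $X^d\pm Y^d$, the last relation listed there restricts to $m^2g^2$ times a generator of $\CH^4(B\mu_{2d})=\Z/4m$. So it can hold only if $4\mid m$.

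Second, for even $m$ the ring given there maps onto $\F_2[\gamma]$ by $\beta_1\mapsto\gamma$ and $\beta_2,c_2,c_3\mapsto0$. But $f_1\wedge f_2$ never vanishes on $\Omega$, so $e(\det V\otimes\bigwedge^2W)=0$, and this class is monic in $\beta_1$. The relation $\varepsilon_2$ accounts for this.

The passage to $\RH_g^{(g+1)/2}$ in \cite[Theorem 1.7]{CLII}, by adjoining $t$ with $2t=\beta_1+\gamma$, is unaffected.
\end{remark}

\subsubsection{Divisors of odd degree}

For odd $d$ it is best to separate the prime $2$ from the others.

\begin{theorem}\label{thm:odd}
Let $d$ be odd.
\begin{itemize}
\item[(i)] For any $K\subseteq\fS_r$ and $G=\Gm^r\rtimes K$, we have $\CH^*(\cD_d^K)[\frac12]\cong\CH^*(BG)[\frac12][c_2]/J$, where $J$ is defined as in Theorem \ref{thm:main} from the classes $2a_\ell$, $2b_\ell$ and $\varepsilon_p$.
\item[(ii)] If $r$ is odd, then $\CH^*(\cD_d^{\fS_r})_{(2)}\cong\Z_{(2)}[\Psi]/(\gcd(r-1,d-1)\Psi)$, where $\Psi$ is the sum of the tangent classes at the $rd$ points.
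\item[(iii)] If $r$ is even, then
\[
\CH^*(\cD_d^{\fS_r})_{(2)}\cong\frac{\Z_{(2)}[\gamma,c_2,c_3]}{\big(2\gamma,\ 2c_3,\ r\gcd(\frac r2-1,d-1)c_2,\ \gamma\Pi(\gamma)\big)},
\]
with $\Pi(\gamma)$ in place of $\gamma\Pi(\gamma)$ when $r=2$.
\end{itemize}
\end{theorem}

With $d=1$, part (i) describes $[\mathcal M_{0,r}/K]$ away from $2$ for every permutation group $K$. We do not determine the $2$-primary part when $d$ is odd and $K\neq\fS_r$.

\subsubsection{Non-rigidified hyperelliptic Prym pairs}

\begin{theorem}\label{thm:prym}
Let $g\geq3$ be odd, $d=g+1$ and $m=d/2$.
\begin{itemize}
\item[(i)] If $m$ is even, then
\[
\CH^*(\wRH_g^{m})\cong\frac{\Z[\alpha_1,\alpha_2,\gamma,c_2,c_3]}{(2\gamma,\ \gamma(\alpha_1+\gamma),\ 2c_3,\ 4\alpha_1,\ 4\alpha_2-m^2c_2,\ 4gmc_2,\ \varepsilon_2)},
\]
where $\alpha_i$ has degree $i$.
\item[(ii)] If $m$ is odd, then $\CH^*(\wRH_g^{m})$ is generated by classes $\lambda,\gamma,\nu,\eta,\omega$ of degrees $1,1,2,2,4$. We have $c_2=2\eta+\nu-\lambda^2+\gamma^2$, and the ideal of relations is generated by
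\begin{align*}
\bullet\ &\ 2\gamma,\quad\gamma\eta,\quad\gamma\lambda\nu,\quad\eta^2-4\omega+\lambda^2\nu;\\
\bullet\ &\ 4\lambda,\quad\lambda^2+\lambda\gamma+\gamma^2+\nu-m^2c_2,\quad4gmc_2,\quad2\lambda(\eta+\nu).
\end{align*}
\end{itemize}
\end{theorem}

The first line of relations in (ii) presents the Chow ring of the classifying stack of $(\Gm\times\GL_2)\rtimes\mu_2$, which \cite{CLIII} also records as unknown.

\subsection*{Convention}
The base field $k$ is algebraically closed, of characteristic $0$ or greater than $\max(rd,2)$. For $r=2$ this is the hypothesis of \cite{CLII}. We use $V$ where \cite{CLII,CLIII} use its dual; the two choices differ by an automorphism of the group.

\section{Auxiliary computations}

\subsection{Transfers and norms}\label{sec:norms}

Let $\Gamma$ be a linear algebraic group. We compute equivariant Chow groups on mixed spaces over smooth quasi-projective approximations of $B\Gamma$. Points and subvarieties of a $\Gamma$-variety mean those of the mixed space.

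For a finite $\Gamma$-set $E$ and a smooth $\Gamma$-variety $Y$ there is a norm $N_E\colon\CH^*_\Gamma(E\times Y)\to\CH^*_\Gamma(Y)$; see \cite{FM}, and \cite{BH} for a systematic account. It is multiplicative, it commutes with pullback and with restriction to subgroups, and $N_{E\sqcup E'}=N_EN_{E'}$. It satisfies $N_E(n)=n^{|E|}$ for $n\in\Z$, so it extends to localized coefficients. It sends the top Chern class of a bundle to that of its direct image. Finally,
\begin{equation}\label{eq:sum}
N_E(z+z')=\sum_C\tr_{\Gamma_C}^\Gamma\big(N_C(z)\,N_{E\smallsetminus C}(z')\big),
\end{equation}
where $C$ runs over representatives of the orbits of subsets of $E$.

By a \emph{combination} of certain classes we mean a finite sum of transfers, from subgroups of finite index, of multiples of those classes. By \eqref{eq:sum}:
\begin{itemize}
\item[$(\dagger)$] If $\rho$ lies in the ideal $(\rho_1,\dots,\rho_t)$ and $E\ne\emptyset$, then $N_E(\rho)$ is a combination of the classes $N_C(\rho_i)$ with $\emptyset\neq C\subseteq E$.
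\end{itemize}

The next lemma concerns Weil restrictions of projective bundles; compare \cite{Kar}.

\begin{lemma}\label{lem:weil}
Let $F$ be an equivariant bundle of rank $n+1$ on $E\neq\emptyset$, let $\xi$ be the hyperplane class of $\P(F)$, and let $Y=\prod_{A\in E}\P(F_A)$.
\begin{itemize}
\item[(i)] Every class in $\CH^*_\Gamma(Y)$ is a combination, with coefficients pulled back from a point, of the classes $N_E(\xi^i)$ for functions $i\colon E\to\{0,\dots,n\}$.
\item[(ii)] For $\sigma\in\CH^*_\Gamma(\P(F))$ we have $\pr_*N_E(\sigma)=N_E(\pr_*\sigma)$.
\item[(iii)] For $\alpha\in\CH^*_\Gamma(Y)$, the class $\pr_*(\alpha N_E(\sigma))$ is a combination of the classes $N_C(\pr_*(\xi^i\sigma))$, with $\emptyset\ne C\subseteq E$ and $0\le i\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Over any point of the base, choose a full flag in $F$. It paves the fiber of $Y$ by affine spaces over the finite \'etale scheme of functions $i$, and the closures of the cells have classes $N_E(\xi^i)$. So (i) holds on all fibers, and it follows by Noetherian induction on the base.

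(ii) Write $\sigma=\sum_{j\leq n}z_j\xi^j$ and expand by \eqref{eq:sum}. For degree reasons $\pr_*N_E(\xi^i)$ is $0$ unless $i\equiv n$, in which case it is $1$. What remains is $N_E(z_n)$.

(iii) Combine (i) and (ii), taking for $C$ a level set of $i$.
\end{proof}

We use Chow envelopes one prime at a time. Suppose that every point of $Y$ lifts, after a field extension of degree prime to $p$, along one of a collection of proper equivariant maps to $Y$. Then the pushforwards along these maps generate $\CH_*^\Gamma(Y)_{(p)}$. When checking this, we may assume that the Galois group acts on any given finite set through a $p$-group. A map that is equivariant only for a subgroup of finite index is first induced to $\Gamma$, which produces a transfer.

\begin{lemma}\label{lem:blocks}
Let a $p$-group $Q$ act on a finite set, preserving a partition that has a part with at least two elements. Then there is a $Q$-orbit of pairwise disjoint subsets of size $2$ or $p$, each contained in a part.
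\end{lemma}

\begin{proof}
Let $C$ be such a part. If $Q_C$ acts trivially on $C$, take the translates of a pair in $C$. Otherwise choose $z\in C$ not fixed by $Q_C$, and a subgroup $Q_z\subset Q'\subseteq Q_C$ with $[Q':Q_z]=p$. Take the translates of $Q'z$.
\end{proof}

\subsection{The universal conic}

We use the K\"unneth isomorphism $\CH^*(B(G\times\PGL_2))=\CH^*(BG)\otimes\Z[c_2,c_3]/(2c_3)$; see \cite{Pan} and \cite[\S3.3]{CLII}. (The K\"unneth property holds for $B\mathrm O_n$ by induction and excision, stratifying quadratic forms by rank, and $\PGL_2$ is a direct factor of $\mathrm O_3$.)

Let $P=\P^1$, let $\pi$ be its structure map and let $\tau=c_1(T_P)$. Then
\[
\CH^*_{G\times\PGL_2}(P)=\CH^*(BG)[\tau],\qquad\pi^*c_2=-\tau^2,\quad\pi^*c_3=0,\quad\pi_*1=0,\quad\pi_*\tau=2.
\]

\begin{lemma}\label{lem:SL2}
Let $\mu_2\subseteq G\times\SL_2$ be a central subgroup that maps onto the center of $\SL_2$ and acts trivially on a smooth $G\times\SL_2$-variety $Y$. After inverting $2$, the equivariant Chow rings of $Y$ for $G\times\SL_2$ and for its quotient by $\mu_2$ agree.
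\end{lemma}

\begin{proof}
Through $\frac12\pi_*(\tau\cdot{-})$, the comparison map for $Y$ is a retract of the one for $Y\times P$. The latter is pullback to the gerbe of square roots of $T_P$, which adjoins a class $h$ with $2h=\tau$ \cite[Proposition 3.5]{CLI}.
\end{proof}

Lemma \ref{lem:weil} does not apply to $P^E$ for the group $\PGL_2$. The following lemma replaces it, and avoids computing the Chow ring of $P^E$.

\begin{lemma}\label{lem:conic}
Let $\Gamma=G\times\PGL_2$, let $E\neq\emptyset$ be a finite $G$-set, and let $a,b\in\CH^*_\Gamma(E)$. Let $\tau_E$ be the pullback of $\tau$ by the evaluation map $E\times P^E\to P$. For $\alpha\in\CH^*_\Gamma(P^E)$, the class
\[
z=\pr_*\big(\alpha\,N_E(a+b\tau_E)\big)
\]
is the sum of a multiple of $N_E(2b)$ and of $\pi_*$ of a combination of the classes $N_C(a+b\tau)\in\CH^*_{\Gamma_C}(P)$, with $\emptyset\neq C\subseteq E$.
\end{lemma}

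\begin{proof}
We first show that every pushforward from $P^E$ to a point is divisible by $2$. Since $c_3$ vanishes on $P$, the class $N_E(c_3)$ vanishes on $P^E$, so it kills these pushforwards. Grade $(\CH^*(BG)/2)[c_2,c_3]$ by the degree in $\CH^*(BG)$. The lowest term of $N_E(c_3)$ is $c_3^{|E|}$, so $N_E(c_3)$ is not a zero divisor modulo $2$. This proves the claim.

We may therefore write $\pr_*(\alpha N_{E\smallsetminus C}(\tau_E))=2y_C$. By \eqref{eq:sum},
\[
z=2z_0=\pi_*(\tau\,\pi^*z_0),\qquad z_0=\sum_C\tr\big(y_CN_C(a)N_{E\smallsetminus C}(b)\big).
\]
On $P$, substitute $a=(a+b\tau)-b\tau$. Modulo combinations of the classes $N_C(a+b\tau)$ with $C\ne\emptyset$, this gives
\[
\pi^*z_0\equiv\theta\,N_E(b),\qquad\theta=\sum_C\tr\big(y_CN_C(-\tau)\big).
\]
By \eqref{eq:sum} again, $2\theta$ is the pushforward of $\alpha N_E(\tau_E-\tau)$ along $P^E\times P\to P$. The class $\tau_E-\tau$ is divisible by $2$, because $\tau_1+\tau_2$ is twice the diagonal of $P\times P$. Hence $2^{|E|}$ divides $2\theta$.

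Write $\theta=\theta_0+\theta_1\tau$, with unique $\theta_i\in\CH^*(BG)[c_2]$. Then $2^{|E|}$ divides $2\theta_0$. So $\pi_*(\tau\theta N_E(b))=2\theta_0N_E(b)$ is a multiple of $N_E(2b)$.
\end{proof}

\section{Computation of $\CH^*(\cX_G)$}

In this section we prove Theorems \ref{thm:main} and \ref{thm:odd}(i). Fix a prime $p$ and use coefficients in $\Z_{(p)}$. If $p=2$, then $d$ is even and we set $\Lambda=\PGL_2$. If $p$ is odd, then $d$ is arbitrary and, by Lemma \ref{lem:SL2}, we may work with $\Lambda=\SL_2$.

Let $U\subseteq W$ be the set of square-free forms. For a group $\Gamma$ mapping to $G_r\times\Lambda$, let $I^0\subseteq I\subseteq\CH^*(B\Gamma)$ be the kernels of the surjections onto $\CH^*_\Gamma(U^r)$ and $\CH^*_\Gamma(\Omega)$. For $r=\ell$ and $\Gamma=G_\ell\times\Lambda$ we call them $I^0_\ell$ and $I_\ell$. Norms commute with pullback, so $N_E$ sends $I^0_\ell$ into $I^0$ and $I_\ell$ into $I$. We abbreviate $\cA(G)=\CH^*(B(G\times\Lambda))$. The goal is to show that $I=J$ in $\cA(G)$.

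The proof has three steps. We express $I$ through norms of elements of $I_1$, $I_2$ and $I_p$ over arbitrary families. We then compute those elements. Finally we reduce to simple families.

\subsection{A Chow envelope for the boundary}

Let $P_n=\Sym^nP$. For $A\subseteq S$ of size $\ell$, let $\cF_{\ell,n}$ be the bundle on $P_n$ whose fiber at $Z$ is $V_A\otimes H^0(Z,\cO(d))$ if $\ell\geq2$, and $V_A\otimes H^0(2Z,\cO(d))$ if $\ell=1$. For $n=1$ its Euler class is
\[
\sigma_\ell=e(\cF_{\ell,1})=a_\ell+b_\ell\tau,\qquad\text{with }\sigma_1=(x+m\tau)(x+(m-1)\tau).
\]
For a family $E$ of subsets of size $\ell$, and $n$ a power of $p$, consider the classes
\begin{equation}\label{eq:env}
\pr_*\big(\alpha\,N_E(e(\cF_{\ell,n}))\big),\qquad\alpha\in\CH^*_{\Gamma_E}(P_n^E).
\end{equation}
For $|E|=1$ and $\ell\le2$, these correspond to the squaring and multiplication maps of \cite{Vis,EF,CLII}.

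\begin{proposition}\label{prop:env}
Let $\Gamma\to G_r\times\Lambda$ be arbitrary.
\begin{itemize}
\item[(i)] $I^0$ consists of the combinations of the classes \eqref{eq:env} with $\ell=1$ and of the classes $N_E(e(V\otimes W))$ for families of singletons.
\item[(ii)] $I/I^0$ consists of the combinations of the classes \eqref{eq:env} with $\ell\in\{2,p\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Evaluation of the forms is a section of $\cF_E=\bigoplus_{A\in E}\cF_{\ell,n}$ on $(V\otimes W)\times P_n^E$. It has no zeros over $\Omega$, and none over $U^r$ if $\ell=1$. So the listed classes lie in the stated ideals.

(i) Let $f$ be a point outside $U^r$. If some $f_s$ vanish, then $f$ lies in a linear subspace of class $N_E(e(V\otimes W))$. Otherwise choose a Galois orbit of pairs $(s,z)$, with $z$ a multiple root of $f_s$; roots are separable by our convention. The orbit projects onto a set $E\subseteq S$, with fibers $Z_s$ of size $n$, a power of $p$. This lifts $f$ to the zero scheme of the evaluation section. As $2n\leq d$, that scheme is a subbundle over $P_n^E$ with quotient $\cF_E$. Pushforwards from it have the form \eqref{eq:env}.

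(ii) We work over $U^r$, where the divisors $D_s$ of the forms are finite \'etale. Let $\Theta_w\to U^r$ be the finite scheme of subsets $\Sigma\subseteq\bigsqcup_sD_s$ of size $w$ that do not inject into $P$. The image of $\Theta_{rd}$ is $U^r\smallsetminus\Omega$, onto which it maps isomorphically. So it suffices to show, by induction on $w$, that pushforwards from $\Theta_w$ are combinations of the classes \eqref{eq:env}. For $w<2$ the scheme $\Theta_w$ is empty.

Let $M\subseteq U^r\times P_n^E$ be the zero scheme of the evaluation section. It parametrizes tuples $(f,(Z_A))$ with $Z_A\subseteq D_s$ for $s\in A$. Let $M^\circ\subseteq M$ be the locus where $Z_A\cap Z_{A'}=\emptyset$ whenever $A\ne A'$ and $A\cap A'\neq\emptyset$. It is open and closed, since each $Z_A$ is open and closed in $D_s$.

At a point of $\Theta_w$, apply Lemma \ref{lem:blocks} to the fibers of $\Sigma\to P$. We get a Galois orbit of disjoint blocks of size $\ell\in\{2,p\}$, each of which injects into $S$. Their images form a family $E$, and each member of $E$ occurs the same number $n$ of times, a power of $p$. This lifts the point to $\Theta_w\times_{U^r}M^\circ$. So it suffices to treat pushforwards from $M^\circ$ when $n\ell|E|\leq w$.

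If $M^\circ$ is nonempty, the evaluation map is surjective over the open subset of $P_n^E$ defined by the disjointness condition. Thus $M^\circ$ is open in a vector bundle over that subset, and every class on $M^\circ$ is the restriction of some $\alpha\in\CH^*_{\Gamma_E}(P_n^E)$. Localizing $e(\cF_E)$ to $M$ shows that its pushforward differs from \eqref{eq:env} by a pushforward from $M\smallsetminus M^\circ$. On that locus the set $\bigcup_{A}\bigcup_{s\in A}\{s\}\times Z_A$ has fewer than $n\ell|E|$ elements. So each of its components maps to some $\Theta_{w'}$ with $w'<w$, and the induction applies.
\end{proof}

Unless $p=2$ and $n=1$, the space $P_n$ is the projectivization of a representation of $\Lambda$, and we set
\[
\mu_{\ell,n,i}=\pr_*(\xi^ie(\cF_{\ell,n}))\in I_\ell.
\]
For $i=0$ this always makes sense. Note that $2b_\ell=\mu_{\ell,1,0}$ and $2a_\ell=\pi_*(\tau\sigma_\ell)$ lie in $I_\ell$ for all $\ell$.

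For any family $C$ and any $w\in\CH^*_{G_C\times\Lambda}(P)$ we have
\begin{equation}\label{eq:diag}
\pi_*(w\,N_C(\sigma_\ell))\in J.
\end{equation}
Indeed, $N_C(\sigma_\ell)$ is divisible by the class $\sigma_j$ of the single subset $\bigcup C$, of size $j$, and $\pi_*$ maps multiples of $\sigma_j$ into $(2a_j,2b_j)$. Lemmas \ref{lem:weil} and \ref{lem:conic} now give:

\begin{corollary}\label{cor:env}
For $\Gamma=G\times\Lambda$, each class \eqref{eq:env} is, modulo $J$, a combination of the classes $N_C(\mu_{\ell,n,i})$ with $\emptyset\ne C\subseteq E$.
\end{corollary}

\subsection{Computation of the relations for one, two and $p$ divisors}

Lower bounds will come from stabilizers. A subgroup of $\PGL_2$ that permutes the divisors of some $f\in\Omega$ lifts to the stabilizer of $f$; for odd $p$ we use its preimage in $\SL_2$. Restriction to it kills $I$, and we call this restriction a \emph{test}.

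A diagonal subgroup $\mu_n$ has Chow ring $\Z[\tau]/(n\tau)$, with $c_2=-\tau^2$ and $c_3=0$. We read $\mu_0$ as $\Gm$ and $X^0-Y^0$ as $1$.

The Klein group $\sK\subseteq\PGL_2$ acts on $Q_1=XY$, $Q_2=X^2+Y^2$ and $Q_3=X^2-Y^2$ in $W_1$ by its three nontrivial characters. So in the polynomial ring $\CH^*(B\sK)/2$, the classes $c_2,c_3$ are algebraically independent and $\Pi(t)=\prod_{\chi\neq0}(t+\chi)$. The free orbits of $\sK$ are cut out by invariant quartics in the pencil spanned by $Q_1^2$ and $Q_2^2$.

The first lemma is essentially contained in \cite{FV,DL} and \cite[Lemma 5.3]{CLI}. We give a proof because we need its last assertion.

\begin{lemma}\label{lem:one}
We have $I_1=(2a_1,2b_1,\varphi)$, where $\varphi$ is superfluous for odd $p$. For $p=2$, the tests on $\sK$ detect $\cA(G_1)/(I_1,2)$.
\end{lemma}

\begin{proof}
Let $\sR=\cA(G_1)/(2a_1,2b_1)$, and suppose first that $p$ is odd. If $p\mid d-1$, then $\sR=\Z_{(p)}[x]/((d-1)x)$, and $x^2$ is a unit times $c_2$. So the test on $\mu_{d-1}$ at $X(X^{d-1}-Y^{d-1})$ is injective. Otherwise $\sR=\Z_{(p)}[c_2]/(d(d-2)c_2)$. This ring is detected by $\mu_d$ at $X^d-Y^d$ and $\mu_{d-2}$ at $XY(X^{d-2}-Y^{d-2})$.

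Let $p=2$. Then $\sR=\Z_{(2)}[x,c_2,c_3]/(2x,2c_3,2m(m-1)c_2)$, and the last two tests detect $2\sR$. Suppose $d\geq4$. Products of distinct $Q_i$ and general invariant quartics give square-free eigenvectors in $W$ for all four characters of $\sK$. The common kernel of these tests on $\sR/2$ is generated by $x\Pi(x)\equiv\varphi$.

It remains to see that $\varphi\in I_1$. The class $\mu_{1,2,2}\in I_1$ has degree $4$ and is monic in $x$, so it is congruent to $\varphi$ modulo $2$. Both classes vanish on the cyclic tests, since these groups fix a point of $P$ and $\sigma_1$ divides $\pi^*\varphi$. Hence they agree in $\sR$.

If $d=2$, only the three nontrivial characters occur, and $\varphi=e(V\otimes W_1)\in I_1$.
\end{proof}

\begin{lemma}\label{lem:oddp}
Let $p$ be odd.
\begin{itemize}
\item[(i)] If $p\nmid d$ and $\ell\geq2$, then $\mu_{\ell,n,i}\in(a_\ell,b_\ell)$.
\item[(ii)] If $p\mid d$, then $I_2=I_2^0$.
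\end{itemize}
\end{lemma}

\begin{proof}
(i) All these classes come from $\GL_\ell\times\SL_2$. We may therefore restrict to $\Gm^\ell\times\SL_2$, whose Chow ring $\Z_{(p)}[x_1,\dots,x_\ell,c_2]$ is free over that of $\GL_\ell\times\SL_2$. The $d$-th power map of $\Gm^\ell$ induces an automorphism of this ring, and it sends $\sigma_\ell$ to $d^\ell\prod(x_s+\tau/2)$.

Consider the compatible map $(v_s)\mapsto(v_s^d)$ on tuples of linear forms. The pullback of $\mu_{\ell,n,i}$ vanishes where the $v_s$ have no common root. The complement has the envelope $\{(v,z):v_s(z)=0\text{ for all }s\}$. So that pullback is $\pi_*$ of a multiple of $\prod(x_s+\tau/2)$, which gives (i).

(ii) By transfer we may use $G=\Gm^2$. Then $\cA(G)/I^0$ is a quotient of $\Z_{(p)}[c_2]/(dc_2)$, which is detected by $\mu_d$ at the pair $X^d\pm Y^d$.
\end{proof}

The next lemma is the source of the classes $\varepsilon_p$.

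\begin{lemma}\label{lem:loc}
Let $\sC=\mu_p\subseteq\SL_2$ if $p$ is odd, and $\sC=\sK$ if $p=2$. Assume that $t=|\sC|$ divides $d$. Let $r=p$ and $G=\Gm^p\rtimes\Z/p$, and let
\[
\phi\colon\cA(G)\to\CH^*(B(\Z/p\times\sC))/p
\]
be the restriction. Then $\phi(I^0)=0$ and $\phi(I)=\phi(\varepsilon_p\cA(G))$.
\end{lemma}

\begin{proof}
Choose a $\sC$-invariant $f\in U$ whose divisor $D$ is a union of free orbits. The group $\Z/p\times\sC$ fixes $(f,\dots,f)\in U^p$, so $\phi(I^0)=0$. Transfers from proper subgroups of an elementary abelian $p$-group vanish modulo $p$. For odd $p$, the classes \eqref{eq:env} with $\ell=2$ lie in $I^0$, by Lemmas \ref{lem:weil} and \ref{lem:oddp}(ii). So in Proposition \ref{prop:env} only $E=\{S\}$ contributes to $\phi(I)$.

On $\Z/p\times\sC$ we have $\cF_{p,n}=\cE\oplus(R_p\otimes\cE)$, where $\cE$ has fibers $H^0(Z,\cO(d))$. The form $f$ is an invariant section of $\cE$. Its zero scheme is the reduced set of subdivisors $Z\subseteq D$ of degree $n$. Only the $\sC$-stable $Z$ contribute modulo $p$. There are none if $n<t$, and $\binom{d/t}{n/t}$ otherwise.

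At a stable $Z$ we have $\xi=0$, as the equation of $Z$ is invariant, and $\cE$ is a sum of $n/t$ regular representations. Hence $\phi(I)$ is generated over $\phi(\cA(G))$ by the classes
\[
\binom{d/t}{n/t}\,\epsilon^{n/t},\qquad\epsilon=e(R_p\otimes k[\sC]),
\]
for the powers $n\geq t$ of $p$. The binomial coefficient is divisible by $p$ for $n<q$, and is a unit for $n=q$. Finally, $k[\sC]$ is the restriction of $W_{(p-1)/2}$, respectively of $W_0\oplus W_1$. So $\epsilon\in\phi(\cA(G))$, and $\phi(\varepsilon_p)$ is a unit times $\epsilon^{q/t}$.
\end{proof}

\begin{lemma}\label{lem:p}
If $p$ is odd and $p\mid d$, then $I_p=I_p^0+(\varepsilon_p)$. Moreover $p\varepsilon_p=0$ integrally.
\end{lemma}

\begin{proof}
On $\fS_{p-1}$, the class $\varepsilon_p$ is divisible by $2e(W_{(q-1)/2})$. This is zero, being twice a class of odd degree on $B\PGL_2$. Transfer gives $p\varepsilon_p=0$.

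For the first assertion we may use $G=\Gm^p\rtimes\Z/p$. Let $u$ generate $\CH^1(B\Z/p)$. By Lemma \ref{lem:weil}(i), applied to a trivial bundle of large rank, $\CH^*(BG)$ is spanned by the classes $u^iN_S(x)^j$ and by transfers of nonconstant monomials in the $x_s$. Since $x$ and $qc_2$ lie in $I_1$, the ring $\sR=\cA(G)/I^0$ is a quotient of $\Z_{(p)}[u,c_2]/(pu,pqc_2)$. Thus the kernel of $\phi$ on $\sR$ is $p\sR$.

The group $\mu_{pq}$ permutes the divisors $X^d-\zeta Y^d$, for $\zeta\in\mu_p$, cyclically. This test is injective on $p\sR$. It kills $\varepsilon_p$, which becomes divisible by $e(R_p)$ and hence by $(q\tau)^{p-1}=0$. So $\phi$ is injective on the ideal $(I+(\varepsilon_p))/I^0$, and Lemma \ref{lem:loc} finishes the proof.
\end{proof}

For two divisors we use Larson's description of $\CH^*(BG_2)$, recalled in Corollary \ref{cor:pairs}, and his formula $\tr(x_1)=\beta_1+\gamma$ \cite[Theorem 5.2, Lemma 7.3]{Lar}. Other transfers follow from $x_1^2=\beta_1x_1-\beta_2$.

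\begin{lemma}\label{lem:two}
Let $d$ be even. Then $\kappa,\kappa'\in I_2$ for every $p$. For $p=2$ we have $I_2=I_2^0+(\kappa,\kappa',\varepsilon_2)$, and $I_2$ is generated by the classes in Corollary \ref{cor:pairs}.
\end{lemma}

\begin{proof}
From $\tr(2b_1)=2(d-1)\beta_1$ and $2b_2=d\beta_1$ we get $2\beta_1\in I_2$. With $2a_2$, this gives $2\kappa,2\kappa'\in I_2$. So we may assume $p=2$, in which case $2\beta_1\in I_2^0$.

On $\Omega$, multiplication by $(f_1,f_2)$ embeds $V^\vee\otimes W_{m-1}$ in $W_{2m-1}$ with cokernel of rank one. Hence $c_2$ and $c_3$ of $\mathcal Q_m=W_{2m-1}-V^\vee\otimes W_{m-1}$ lie in $I_2$. Restriction to the torus and to $\sK$ gives $c_2(W_j)=\frac16j(j+1)(2j+1)c_2$ and $c_3(W_j)=\lceil j/2\rceil c_3$. From these,
\begin{equation}\label{eq:Q}
c_2(\mathcal Q_m)=-(d-1)\kappa,\qquad c_3(\mathcal Q_m)\equiv\kappa'\mod(2\beta_1,\kappa).
\end{equation}
So $\kappa,\kappa'\in I_2$. Modulo $(2\beta_1,\kappa)$ we have $\kappa'=m\Pi(\beta_1)$ and $\tr(2a_1)=-2d(d-1)c_2$.

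Let $\sR=\cA(G_2)/(2\beta_1,\kappa,2dc_2)$ and $\beta=\beta_1+\gamma$. The ideal $2\sR$ is spanned by the classes $2c_2^i$, so it is detected by the test $\psi_1$ on $\mu_{2d}$ at the pair $X^d\pm Y^d$. This test kills $c_3$ and every product of two $2$-torsion classes. So it kills $\varepsilon_2$ and $\beta\Pi(\beta_1)$. Since $\tr(\varphi)\equiv\beta\Pi(\beta_1)$ modulo $2$, these two classes agree in $\sR$. Put $\sR'=\sR/(\beta\Pi(\beta_1),\kappa')$. We must show that the image of $I_2$ in $\sR'$ is $(\varepsilon_2)$.

Every multiple of $\beta$ in $\sR'/2$ is $\beta$ times a polynomial in $\beta_1$ and $c_2$. Let $\psi_2$ be the test on $\sK$ at a pair of eigenvectors with different characters. Such a pair is obtained from $(Q_1,Q_2)$ or $(Q_1Q_2,1)$ by multiplying by general invariant quartics. This test kills $\gamma$, hence $\varepsilon_2$, and it sends $\beta_1,c_2$ to classes that are algebraically independent modulo $2$. So $(\psi_1,\psi_2)$ is injective on $(2,\beta)\sR'$. It follows that the image of $I_2+(\varepsilon_2)$ in $\sR'$ injects into
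\[
\sR'/(2,\beta)=\F_2[\gamma,c_2,c_3]/(m\Pi(\gamma)).
\]

If $m$ is odd, this ring is $\F_2[\gamma,c_2]$. Let $D_1$ be a general union of $m$ orbits of an involution in $\sK$, and let $D_2$ be its other translate under $\sK$. For this test $\gamma\neq0$, hence $\beta=0$, and the test is injective on $\F_2[\gamma,c_2]$. So the image of $I_2$ is zero.

If $m$ is even, $\phi$ is injective on $\F_2[\gamma,c_2,c_3]$, and we conclude by Lemma \ref{lem:loc}.
\end{proof}

\subsection{Conclusion of the computation}

Let $F$ be a representation of $\Gamma$. For $\ell\geq2$, the \emph{rank classes} of $F$ of size $\ell$ are the pushforwards from $\P(F)$ of $\xi^ie(V_A\otimes F/\cO(-1))$, where $|A|=\ell$ and $i<\dim F$.

\begin{lemma}\label{lem:rank}
Let $\rho$ be a rank class, and let $E$ be a family that is not a star. Then $N_E(\rho)$ is a combination of classes $N_{E'}(\rho')$, where the members of $E'$ are disjoint and $\rho'$ is a rank class of size $2$ or $p$.
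\end{lemma}

\begin{proof}
By Lemma \ref{lem:weil}(ii), $N_E(\rho)$ is supported on the locus of those $(v_s)\in V\otimes F$ for which $(v_s)_{s\in A}$ spans at most a line, for every $A\in E$. At a point of this locus, partition $S$ into the set where $v_s=0$ and the classes of proportional nonzero vectors.

Some part has at least two elements. Otherwise every member of $E$ would be a pair containing the unique $s$ with $v_s=0$, and $E$ would be a star. Lemma \ref{lem:blocks} gives a Galois stable family $E'$ of disjoint subsets. The point then lifts to the subbundle of $V\otimes F$ over $\P(F)^{E'}$ on which $v_s$ lies in the $A$-th line for $s\in A\in E'$. (For blocks of zero vectors, choose any rational line.) Now apply Lemma \ref{lem:weil}(iii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:odd}(i)]
By Lemmas \ref{lem:one}, \ref{lem:p} and \ref{lem:two}, and since $2\varepsilon_2=0$, the listed classes lie in $I_\ell$ at every prime. Hence $J\subseteq I$.

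Families of singletons are simple. So Proposition \ref{prop:env}(i), Corollary \ref{cor:env}, Lemma \ref{lem:one} and $(\dagger)$ give $I^0\subseteq J$. From now on we work modulo $I^0$, that is, on $U^r$.

By Proposition \ref{prop:env}(ii), Corollary \ref{cor:env}, Lemmas \ref{lem:oddp}, \ref{lem:p}, \ref{lem:two} and $(\dagger)$, it remains to show that $N_E(\rho)\in J$ for every family $E$ in the four cases below. Since $J$ is stable under transfer, we may assume that $G$ acts on $S$ through a $p$-group. Passing to an orbit, we may assume that $G$ is transitive on $E$.

\emph{Case (a): $p\nmid d$ and $\rho\in\{a_\ell,b_\ell\}$.}
Restrict from $\SL_2$ to its maximal torus. This replaces $\cA(G)$ by $\cA(G)\oplus\cA(G)\tau$ and $J$ by $J\oplus J\tau$, so it suffices to argue there. Let $F$ have Chern roots $\pm m\tau$. Then $e(V_A\otimes F/\cO(-1))=a_\ell+b_\ell\xi/m$, so the rank classes are $b_\ell/m$ and $a_\ell$. Apply Lemma \ref{lem:rank}.

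\emph{Case (b): $\rho=\varepsilon_p\neq0$.}
Up to a unit, $\rho=e(R_p\otimes F)$, where $F$ is $W_{(q-1)/2}$ or $(W_0\oplus W_1)^{\oplus q/4}$. In both cases $e(F)=0$. Apply Lemma \ref{lem:blocks} to the connected components of the hypergraph $E$, obtaining a family $E'$. The image of $\bigoplus_{A\in E}R_A\to k^S$ contains $\bigoplus_{A\in E'}R_A$. So $N_E(\rho)$ is a multiple of $e(\bigoplus_{A\in E'}R_A\otimes F)$.

If the members of $E'$ have size $p$, this is a unit times $N_{E'}(\rho)\in J$. Otherwise they are pairs and $p$ is odd. Their stabilizers then act trivially on them, and the class is $N_{E'}(e(F))=0$.

\emph{Case (c): $p=2$, $m$ is odd and $\rho\in\{\kappa,\kappa'\}$.}
Take $F=W_1$. The rank classes of size $2$ generate the kernel of restriction to the locus of injections $V^\vee\to W_1$. By the Grassmann bundle formula, this kernel is $(c_2(\mathcal Q_1),c_3(\mathcal Q_1))$. Modulo $I^0_2$ we have $2\beta_1=0$ and $4\beta_2=\tr(2x_1x_2)=0$, so $\kappa=-m^2c_2(\mathcal Q_1)$. By \eqref{eq:Q} for $\mathcal Q_1$, the kernel is therefore $(\kappa,\kappa')$ modulo $I_2^0$. Apply $(\dagger)$, then Lemma \ref{lem:rank}, then $(\dagger)$ again.

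\emph{Case (d): $p=2$, $m$ is even and $\rho\in\{\kappa,\kappa'\}$.}
Modulo $I^0_2$ we have $\kappa=a_2=\beta_2-m^2c_2$, $b_2=0$ and $\kappa'=\beta_1\kappa$. So it suffices to treat $\kappa$. By \eqref{eq:diag}, $2N_C(\kappa)=\pi_*(\tau N_C(\sigma_2))\in J$ for every family $C$. We claim that
\begin{equation}\label{eq:beta}
N_C(\kappa)\equiv N_C(\beta_2)\mod J\qquad\text{for every $G$-stable family $C$ of pairs with }|C|\geq2.
\end{equation}
Expand $N_C(\kappa+m^2c_2)$ by \eqref{eq:sum}. The mixed terms lie in $J$ by the previous remark. The last term is $m^{2|C|}N_C(c_2)$. The orbit of any $s\in\bigcup C$ has size a power of $2$ that is at most $2|C|\le4^{|C|-1}$, so this size divides $m^{2|C|-2}$. The last term is thus a multiple of $\tr_{G_s}^G(m^2N_C(c_2))$. This vanishes, because $N_C(c_2)\in(c_2,c_3)$ and $m^2c_2,m^2c_3\in I_1$. This proves \eqref{eq:beta}.

If the orbit $E$ is not simple, then $|\bigcup E|\geq4$. A $2$-group acting on a finite set preserves a matching that misses at most one point. So $\bigcup E$ contains a $G$-stable family $E'$ of at least two disjoint pairs. The class $N_E(\beta_2)=e(\bigoplus_{A\in E}V_A)$ is a multiple of $N_{E'}(\beta_2)$. By \eqref{eq:beta} for $E$ and for $E'$, we get $N_E(\kappa)\in J$.
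\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Restrict along $K\subseteq G\times\{1\}$. The classes $a_\ell$, $b_1$, $\varphi$ and $\kappa'$ become zero. The class $\kappa$ becomes $m\gamma^2$, which vanishes $p$-locally unless $q=2$. For $\ell\geq2$, the class $2b_\ell$ becomes $d\,e(R_\ell)$. Now $e(R_\ell)$ vanishes on each $\fS_j\times\fS_{\ell-j}$, so it is killed by $\binom\ell j$ for $0<j<\ell$, and hence $p$-locally by $p$. Thus $J$ restricts to zero in degrees below $\deg\varepsilon_p=(p-1)q$ (below $2$, if $q=2$). In these degrees the restriction gives the required retraction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
At $p=2$ this is Lemma \ref{lem:two}. At odd $p$, norms are transfers, so $J$ is generated by $a_2$, $b_2$ and the transfers of $a_1,b_1,x_2a_1,x_2b_1$. These generate $(\beta_1,\kappa,d(d-1)c_2)$.
\end{proof}

\section{Computation for odd degree at the prime $2$}

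\begin{proof}[Proof of Theorem \ref{thm:odd}(ii) and (iii)]
We use coefficients in $\Z_{(2)}$. Let $\cD'\to\cD=\cD_d^{\fS_r}$ be the cover of odd degree $d^r$ that marks a point $z_s$ in each divisor $D_s$. Pullback to $\cD'$ is injective. Let $\cD''\to\cD'$ be the cover of degree $r$ that singles out one $s$, and let $\psi=c_1(T_{z_s})$, so that $c_2=-\psi^2$.

The stack $\cD'$ is open in an affine bundle over the stack $\cD_r$ of single divisors of degree $r$, with fibers $\prod_s\Sym^{d-1}(P\smallsetminus z_s)$. In the same way, $\cD''$ is obtained from $[P/\PGL_2]$ by affine bundles and open immersions, so $\CH^*(\cD'')$ is generated by $\psi$. The discriminant of $j$ distinct points of the affine line $P\smallsetminus z_s$ gives $j(j-1)\psi=0$. Applying this to $D_s\smallsetminus z_s$ and to the other marked points, we get
\[
(d-1)\psi=0,\qquad(r-1)(r-2)\psi=0.
\]

\emph{Suppose that $r$ is odd.} Then $\CH^*(\cD)$ injects into $\CH^*(\cD'')$, which is a quotient of $\Z_{(2)}[\psi]/(n\psi)$ with $n=\gcd(r-1,d-1)$. Take the divisor of $X(X^{d-1}-Y^{d-1})$, marked at $X=0$, and complete it with free $\mu_n$-orbits of general divisors. This test shows that $\CH^*(\cD'')$ has no further relation. It also shows that $\Psi=\psi$, since free orbits contribute nothing to $\Psi$. This proves (ii).

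\emph{Suppose that $r$ is even.} By Lemma \ref{lem:one},
\[
\CH^*(\cD_r)=\Z_{(2)}[x,c_2,c_3]/\big(2x,\ 2c_3,\ r(\tfrac r2-1)c_2,\ x\Pi(x)\big),
\]
with $\Pi(x)$ as last relation if $r=2$. Here $x=\gamma$, because $\gamma$ is nonzero on the stabilizer $\mu_r$ of $X^r-Y^r$. This settles $d=1$, so let $d\geq3$. The ring above surjects onto $\CH^*(\cD')$, and its generators descend to $\cD$. Hence $\CH^*(\cD)=\CH^*(\cD')$. Transfer from $\cD''$ gives $r(d-1)c_2=0$, so all the stated relations hold.

Point stabilizers in $\sK$ have order at most $2$, and $d-1$ is even. So every $\sK$-stable set of $r$ points extends to a $\sK$-stable point of $\cD'$. By Lemma \ref{lem:one}, any further relation is divisible by $2$, and is therefore a multiple of some $c_2^i$. It remains to bound the order of $c_2^i$ from below. If $4\mid r$, the $\mu_r$-orbit of a general divisor does this.

Let $r\equiv2\pmod 4$, and let $n=\gcd(\frac r2-1,d-1)$, which is even. Let $O=\Gm\rtimes\fS_2\subseteq\PGL_2$, so that $\CH^*(BO)=\Z[\gamma,c_2]/(2\gamma)$ \cite{Pan}. The dihedral subgroup $Q=\mu_{2n}\rtimes\fS_2$ acts on $\Gm$ through the character $\chi$ that sends $t\in\mu_{2n}$ to $t^n$ and is trivial on $z\mapsto1/z$. Then $[\Gm/Q]=[\Gm^2/O]$, where $O$ acts with weights $\pm n$ and exchanges the factors.

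Removing the axes from $\mathbb A^2$ imposes the relations $\tr(n\tau^i)$, for $i\geq1$, and $N(n\tau)$. These generate the ideal $(2nc_2)$. Removing a further orbit $\{\pm u\}\subseteq\Gm$ imposes nothing: its classes are transfers from $\ker\chi$ of multiples of a point of $\Gm$. So $c_2^i$ has order $2n$ on $[Y/Q]$ for every nonempty invariant open $Y\subseteq\Gm$.

We now map some $[Y/Q]$ to $\cD$ over $B\PGL_2$. Let $D_1(u)$ be given by $z(z^{d-1}-u^{(d-1)/n})=0$, and let $D_2(u)$ be its image under $z\mapsto1/z$. Choose an involution $\iota\in Q\smallsetminus\ker\chi$ and a coordinate $w$ on $P$ with $w\circ\iota=-w$. Add $(r-2)/2n$ divisors of the form $\{w=t_1u,\dots,t_du\}$, with general constants $t_j$, and their translates under $\ker\chi$. The resulting unordered $r$-tuple is $Q$-equivariant in $u$, and its points are distinct for general $u$. Since $2n$ and $rn$ have the same $2$-part, (iii) follows.
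\end{proof}

\section{Application: non-rigidified hyperelliptic Prym pairs}

Let $d=g+1=2m$ and $r=2$. By \cite[Theorem 1.10]{CLIII}, we have $\wRH_g^m=[\Omega/\Gamma]$ for the following group $\Gamma\to G_2\times\PGL_2$.
\begin{itemize}
\item If $m$ is even, $\Gamma=G_2\times\PGL_2$, and the map squares the entries of $G_2$.
\item If $m$ is odd, $\Gamma=H=H^0\rtimes\fS_2$, where $H^0=\{(A_1,A_2)\in\GL_2^2:[A_1]=[A_2]\}\cong\Gm\times\GL_2$. The map is given by $(\det A_1,\det A_2,[A_1])$.
\end{itemize}
In this section $\tr$ and $N$ refer to the identity component, which has index $2$.

\subsection{The Chow ring of $BH$}

Let $\cE_1,\cE_2$ be the standard representations of $H^0$, and set $x_s=c_1(\cE_s)$ and $z_s=c_2(\cE_s)$. Let $\delta$ be the class of the character $A_1A_2^{-1}$. The group $H$ acts on the space $\cE=\cE_1\oplus\cE_2$ of $2\times2$ matrices. Let $\lambda$ be the class of the character by which it scales the determinant. Then $\CH^*(BH^0)=\Z[\lambda,\delta,z_1]$, with
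\[
x_1=\lambda+\delta,\qquad x_2=\lambda-\delta,\qquad z_1-z_2=\lambda\delta.
\]
Set $\nu=N(\delta)$, $\eta=\tr(z_1)$ and $\omega=N(z_1)=c_4(\cE)$.

\begin{proposition}\label{prop:BH}
We have
\[
\CH^*(BH)=\Z[\lambda,\gamma,\nu,\eta,\omega]/(2\gamma,\ \gamma\eta,\ \gamma\lambda\nu,\ \eta^2-4\omega+\lambda^2\nu).
\]
Moreover $\tr(\delta)=0$, $\tr(\delta z_1)=-\lambda\nu$, and
\[
\beta_1=2\lambda+\gamma,\qquad\beta_2=\lambda^2+\lambda\gamma+\nu,\qquad c_2=2\eta+\nu-\lambda^2+\gamma^2,\qquad c_3=\gamma\nu.
\]
\end{proposition}

\begin{proof}
We find generators by stratifying $\cE$, as in the computation for $\mathrm{SO}_4$ in \cite{Pan}. View $H=(G_2\times\GL_2)/\Gm$ inside $H'=(\GL_2\times\GL_2)/\Gm$, and let $W_1'$ be the adjoint representation of the first factor.

The group $H'$ has three orbits on $\cE$. The origin has class $\omega$. The open orbit has stabilizer $\PGL_2$, so its Chow ring is generated by the classes $c_i(W_1')$. The orbit of rank one matrices has class $\lambda$. Its stabilizer is a Borel subgroup of $\PGL_2^2$, with Chow ring $\Z[\tau,\tau']$, where $\lambda=\pm(\tau+\tau')$. This ring is generated by $1$ and $\tau$ over $\CH^*(BH')$. Hence $\CH^*(BH')$ is generated by $\lambda$, $\omega$, the $c_i(W_1')$ and one class $y$ of degree $2$.

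Now $H'/H$ is open in $\P(W_1')$, and the characters of $H$ are generated by $\lambda$ and $\gamma$. On $H$ we have $W_1'=\mathrm{sgn}\oplus\mathrm{Ind}\,\delta$, so $c_2(W_1')=\nu+\gamma^2$ and $c_3(W_1')=\gamma\nu$. Thus $\lambda,\gamma,\nu,y,\omega$ generate $\CH^*(BH)$. The classes $\lambda^2,\nu,\eta$ restrict to a basis of the $\fS_2$-invariants in $\CH^2(BH^0)$. So $y$ occurs in $\eta$ with coefficient $\pm1$, and we may replace $y$ by $\eta$.

Clearly $2\gamma=0$, and $\gamma$ kills all transfers. Consider two subgroups of $H$.
\begin{itemize}
\item On the diagonal subgroup $H_1=\GL_2\times\fS_2$, we have $\nu=0$, $\lambda=x+\gamma$, $\eta=2z$ and $\omega=z(z+x\gamma+\gamma^2)$.
\item Let $H_2=\Gm\times O$ be the product of the scalars and the stabilizer of the identity matrix. Modulo $2$ its Chow ring is $\F_2[t,\gamma,\nu]$. There $\lambda=0$, and $\omega$ is monic in $t$.
\end{itemize}
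So on $\F_2[\lambda,\gamma,\nu,\omega]$, these two restrictions have kernels $(\nu)$ and $(\lambda)$. In particular, $H^0$ and $H_1$ detect $\CH^{\le2}(BH)$, and with $H_2$ they detect $\CH^3(BH)$. The formulas for $\tr(\delta)$, $\tr(\delta z_1)$, $\beta_i$ and $c_i$ follow by restriction, using that $W_1\cong W_1'$ on $H_2$.

Multiplying the formula for $\tr(\delta z_1)$ by $\gamma$ gives $\gamma\lambda\nu=0$. Also
\[
\eta^2=\tr\big(z_1(z_1+z_2)\big)=\tr(2z_1z_2+\lambda\delta z_1)=4\omega-\lambda^2\nu.
\]
In the ring so presented, the quotient by $\gamma$ injects into $\CH^*(BH^0)$, and the ideal $(\gamma)$ is detected by $H_1$ and $H_2$. So there are no other relations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prym}}

Let $I'\subseteq I$ be the ideal generated by the pullbacks of the classes in Corollary \ref{cor:pairs}. In both cases we show that $I=I'$.

\begin{proof}[Proof of (i)]
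Let $\alpha_i$ be the Chern classes of the standard representation of the factor $G_2$ of $\Gamma$, with roots $t_1,t_2$. Then $x_s=2t_s$, $\beta_1=2\alpha_1+\gamma$ and $\beta_2=4\alpha_2$. Hence $I'$ is the ideal in the statement.

Both $a_1$ and $b_1$ are now divisible by $2$, so $\varphi\in(2a_1,2b_1)$. By Theorem \ref{thm:main}, $I$ is generated by $I'$ and the two classes $\tr(2t_2a_1)$ and $\tr(2t_2b_1)$. The first lies in $(4\alpha_1)$. The second is $8g\alpha_2\equiv2gm^2c_2\equiv0$ modulo $I'$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\sR=\CH^*(BH)/I'$. After inverting $2$, we have $\sR=\Z[\frac12][c_2]/(gmc_2)$. This ring is detected by $\mu_m$ at the pair $X^d\pm Y^d$ and by $\mu_g$ at the pair $X(X^g-Y^g),\,Y(X^g+Y^g)$. These groups have odd order, so they lift to $H$.

We now localize at $2$. In $\sR$ we have $4\lambda=4c_2=0$ and $\beta_1^2=\gamma^2$. By Proposition \ref{prop:BH}, the relation $\kappa=0$ becomes
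\begin{equation}\label{eq:kappa}
\lambda\gamma=2\eta-2\lambda^2.
\end{equation}
Hence $4\eta=4\nu=\lambda\gamma^2=0$, $\beta_1\lambda=2\eta$, and $\Pi(\beta_1)=2\lambda(\eta+\nu)$. So $I'$ is the ideal in the statement. We check that the generators given by Proposition \ref{prop:env} vanish in $\sR$.

\emph{The case $\ell=1$.} Here $P_n=\P(\Sym^n\cE_s)$, so Lemma \ref{lem:weil} applies for all $n$. Thus $I^0$ consists of combinations of the relations of $\cH_{m-1}=[U/\GL_2]$ and of their norms. By \cite{EF}, those relations are generated by $2gx$ and $(m-1)(m-2)x^2-4m(m-1)z$, so they lie in $(2x,8z)$. Since $N(2w)=\tr(2w_1w_2)$, the ideal $I^0$ is contained in the transfer of $(2x_1,8z_1)$.

The ring $\CH^*(BH^0)$ is generated by $1,\delta,z_1,\delta z_1$ over $\CH^*(BH)$. The transfers of $2x_1$ times these are
\[
4\lambda,\qquad-4\nu,\qquad2\lambda(\eta-\nu),\qquad-2\nu(\lambda^2+\eta).
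\]
All four vanish in $\sR$; the last equals $\gamma\lambda\nu$ by \eqref{eq:kappa}. The image of $\tr$ is $(2,\eta,\lambda\nu)$. In positive degrees of $\sR$ this ideal is killed by $8$, because $16\omega=4\eta^2+4\lambda^2\nu=0$. This disposes of $8z_1$.

\emph{The case $\ell=2$.} Here $E=\{S\}$. For even $n$, the classes \eqref{eq:env} lie in the ideal generated by the $\mu_{2,n,i}$, hence in $I'$. For $n=1$ we must treat $\pi_*(\alpha\sigma_2)$ with $\alpha\in\CH^*_H(P)$.

Let $h_s$ be the class of the tautological quotient of $\cE_s$, and set $\zeta=N(h_1)$. Up to a unipotent group, the stabilizer of a point of $P$ is $G_2\times\Gm$, with weights $h_1,h_2,\tau$. We have $h_1+h_2=\lambda+\tau$, and $\omega=\zeta\,N(h_1-\tau)$ is monic of degree $2$ in $\zeta$. So $1,\tau,\zeta,\tau\zeta$ generate $\CH^*_H(P)$ over $\CH^*(BH)$. The first two give $2b_2$ and $2a_2$, which lie in $I'$.

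On both $H^0$ and $H_1$ we have $\zeta=\lambda h_1-z_1$, $\pi_*h_1=1$ and $\pi_*(\tau h_1)=x_1$. These subgroups detect $\CH^{\leq2}(BH)$, so
\[
\pi_*\zeta=\lambda,\qquad\pi_*(\tau\zeta)=\lambda^2+\lambda\gamma-\eta.
\]
In $\sR$ the second class is $\eta-\lambda^2$, while $a_2=\gamma^2$ and $b_2=\beta_1$. Therefore
\begin{align*}
\pi_*(\zeta\sigma_2)&=\gamma^2\lambda+\beta_1(\eta-\lambda^2)=2\lambda\eta-2\lambda\eta=0,\\
\pi_*(\tau\zeta\sigma_2)&=\gamma^2(\eta-\lambda^2)-c_2\beta_1\lambda=\lambda(\beta_1^3+c_3)=\lambda\gamma^3+\lambda\gamma\nu=0,
\end{align*}
where the second line uses $\Pi(\beta_1)=0$. Hence $I=I'$.
\end{proof}

\end{document}
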